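\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short proof of global in-time existence for Nakao's problem]
{A short proof of small data global in-time existence for Nakao's problem in two and three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakao's problem couples a damped wave equation with an undamped one through power nonlinearities. In two and three space dimensions, W.~Chen constructed small global in-time Sobolev solutions, with the time rates of the linear equations, by a two-level fixed point argument. We give a short proof of this theorem, for the same exponents and with the same estimates. The solution comes from a single contraction in a Banach space involving only first-order spatial derivatives, and one pointwise inequality handles both nonlinearities. The second-order bounds are then read off from the equations. No fractional chain rule, weak compactness or $L^r-L^r$ estimate for the damped propagator is needed. The proof also allows larger classes of data and gives uniqueness without smallness or time decay.
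\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with Nakao's problem
\begin{align}\label{Nakao}
\begin{cases}
u_{tt}-\Delta u+u_t=|v|^p,&x\in\mb{R}^n,\ t>0,\\
v_{tt}-\Delta v=|u|^q,&x\in\mb{R}^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=(u_0,u_1,v_0,v_1)(x),&x\in\mb{R}^n,
\end{cases}
\end{align}
for real-valued $u,v$, with $n\in\{2,3\}$ and $p,q>1$. For large times the first equation behaves like a heat equation, while the second one is dispersive. The system thus lies between two classical models.
\begin{itemize}
\item If neither equation is damped, the threshold for small data global in-time existence is of Strauss type (see \cite{DGM}).
\item If both equations are damped, the threshold is of Fujita type (see \cite{SW}).
\end{itemize}

The first results for \eqref{Nakao} in the whole space concerned blow-up, and are due to Wakasugi \cite{Wakasugi}, Chen and Reissig \cite{CR}, and Kita and Kusaba \cite{KK}. Georgiev and Kita \cite{GK1} obtained global in-time solutions for $n=3$ by weighted pointwise estimates. Such estimates have since led to the critical curve, in \cite{GK2} for $n=3$ and in the work of Phan \cite{Phan} for $n=2$. These existence results assume pointwise decay or compact support of the data.

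For data in unweighted Sobolev spaces, Chen \cite[Theorem~2.1]{Chen} proved global in-time existence when $(p,q)$ belongs to
\begin{align*}
\Omega_2&:=\Big\{(p,q):\ q>2,\ \ p>\max\Big\{3,2+\frac4q\Big\}\Big\}&&\mbox{if}\ \ n=2,\\
\Omega_3&:=\Big\{(p,q):\ q>2,\ \ p>\max\Big\{2,1+\frac{10}{3q}\Big\}\Big\}&&\mbox{if}\ \ n=3.
\end{align*}
The results of \cite{GK1,GK2,Phan} do not cover these data, and we know of no other proof of this theorem. The argument in \cite{Chen} propagates the decay of $u$ in $W^{2,r}$, for a suitable $r>2$, through the iteration. It applies the $L^m-L^r$ theory of \cite{IIOW} to the Duhamel term, which requires bounds for $|v|^p$ in $W^{2,m}$ and in a fractional $L^r$-based space. Second derivatives of $|v|^p$ are not Lipschitz in $v$ when $p<3$. Hence the iteration is bounded in one norm and contracted in another, and the regularity of the limit is recovered by weak-$\ast$ compactness.

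Our purpose is to prove the full theorem without these steps. We rely on three observations.
\begin{description}
\item[Observation I] The Duhamel terms can be treated by Plancherel's theorem and the Hausdorff--Young inequality at the level of Sobolev regularity. The damped propagator gains one derivative in $L^2$, and $H^{k+1}\hookrightarrow W^{k,r}\cap L^\infty$ for $k\geqslant1$. Thus $|v|^p\in L^m\cap H^1$ already gives the decay of $u$ in $W^{1,r}\cap L^\infty$.
\item[Observation II] This first-order decay is all that the source $|u|^q$ needs, so an ordinary contraction closes. The wave equation then puts $v$ in $H^2$. Consequently $|v|^p\in H^2$, and the Duhamel part of $u$ lies in $H^3\hookrightarrow W^{2,r}$. Second derivatives are only taken of the solution itself, never of a difference.
\item[Observation III] The data of the damped equation can be turned into a source. The homogeneous solution is $\e^{-t/2}$ times a free wave, plus a Duhamel term covered by Observation~I. The only $L^r-L^r$ estimate left is the classical one of Miyachi and Peral \cite{Miyachi,Peral} for this free wave.
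\end{description}

The exponents and time weights below are those of \cite{Chen}, and our two spaces are reduced versions of the spaces carrying the weak metric there. What is new is that they suffice by themselves. The linear tools are classical. The frequency splitting is Matsumura's \cite{Matsumura}, and Observation~III is a variant of Nishihara's decomposition \cite{Nishihara}. The $L^\infty$ decay of free waves goes back to von Wahl \cite{vonWahl}, and we derive it from spherical means as in \cite{Chen}. No statement of \cite{Chen} is used in the proof.

\medskip
\noindent\textbf{Notation.}
We write $f\lesssim g$ for $f\leqslant Cg$, with $C$ independent of time and of the functions being estimated. We set $\jb{t}:=1+t$, and $s'$ is the exponent conjugate to $s$. For $1<s<\infty$, $W^{\sigma,s}$ is the Bessel-potential space. For integer $\sigma$ it is the usual Sobolev space, which is also the meaning of $W^{\sigma,1}$ and $W^{\sigma,\infty}$. Intersections carry the sum of the norms. Let $D(t)f$ be the solution of $\phi_{tt}-\Delta\phi+\phi_t=0$ with data $(0,f)$, and put
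\begin{align*}
W_0(t):=\cos(t|\nabla|),\qquad W_1(t):=\frac{\sin(t|\nabla|)}{|\nabla|},\qquad (K\star F)(t):=\int_0^tK(t-\tau)F(\tau)\dd\tau.
\end{align*}

\section{Main results}

\subsection{Global in-time existence theorem}

A mild solution of \eqref{Nakao} is a pair $(u,v)$ such that
\begin{align}\label{Mild}
u=u^{\lin}+D\star|v|^p,\qquad v=v^{\lin}+W_1\star|u|^q,
\end{align}
where $u^{\lin}(t):=D(t)(u_0+u_1)+\partial_tD(t)u_0$ and $v^{\lin}(t):=W_0(t)v_0+W_1(t)v_1$. We set
\begin{align*}
r&:=\min\{q,4\},&\Lambda(t)&:=\sqrt{\ln(\e+t)}&&\mbox{if}\ \ n=2,\\
r&:=\min\{q,\tfrac{10}{3}\},&\Lambda(t)&:=1&&\mbox{if}\ \ n=3.
\end{align*}

\begin{theorem}[Global in-time existence]\label{Thm}
Let $n\in\{2,3\}$ and $(p,q)\in\Omega_n$. Fix $m$ with
\begin{align}
\max\Big\{1,\frac{2}{p-2}\Big\}&<m<\min\Big\{2,\frac{qr}{q+r}\Big\}&&\mbox{if}\ \ n=2,\label{m2}\\
\max\Big\{1,\frac{2}{p-1},\frac{3r}{2r+3}\Big\}&<m<\min\Big\{2,\frac{3qr}{3q+2r}\Big\}&&\mbox{if}\ \ n=3,\label{m3}
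\end{align}
and define $a:=\frac n2\big(\frac1m-\frac1r\big)$, $b:=\frac{n-1}{2}$ and
\begin{align*}
\ml{A}&:=\big(L^m\cap W^{3-\frac2r,r}\cap H^2\big)\times\big(L^m\cap W^{2-\frac2r,r}\cap H^1\big),\\
\ml{B}&:=\big(W^{2,1}\cap H^2\big)\times\big(W^{1,1}\cap H^1\big).
\end{align*}
There is $\varepsilon_0>0$ with the following property. Whenever
\begin{align*}
\varepsilon:=\|(u_0,u_1)\|_{\ml{A}}+\|(v_0,v_1)\|_{\ml{B}}\leqslant\varepsilon_0,
\end{align*}
the problem \eqref{Nakao} has a mild solution with
\begin{align}
u&\in\ml{C}\big([0,\infty),W^{2,r}\cap H^2\big)\cap\ml{C}^1\big([0,\infty),H^1\big),\label{Reg-u}\\
v&\in\ml{C}\big([0,\infty),L^\infty\cap H^2\big)\cap\ml{C}^1\big([0,\infty),H^1\big),\label{Reg-v}
\end{align}
and, for all $t\geqslant0$,
\begin{align}
\jb{t}^{a}\|u(t)\|_{W^{2,r}}+\|u(t)\|_{H^2}+\jb{t}\|u_t(t)\|_{H^1}&\lesssim\varepsilon,\label{Est-u}\\
\jb{t}^{b}\|v(t)\|_{L^\infty}+\Lambda(t)^{-1}\|v(t)\|_{H^2}+\|v_t(t)\|_{H^1}&\lesssim\varepsilon.\label{Est-v}
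\end{align}
It is the only mild solution with these data whose components lie in $\ml{C}([0,\infty),L^2\cap L^\infty)$.
\end{theorem}

\begin{remark}[Relation to Chen's statement]
Theorem~\ref{Thm} contains \cite[Theorem~2.1]{Chen}. The exponents, the solution class and the six estimates are the same. The data norm in \cite{Chen} is larger, since it also includes the norms of $u_0,u_1$ in $W^{2,m}$ and of $(v_0,v_1)$ in $W^{1,\infty}\times L^\infty$. Uniqueness is asserted there among small solutions satisfying \eqref{Est-u} and \eqref{Est-v}.
\end{remark}

The scattering result of \cite{Chen} carries over to the present data.

\begin{coro}[Scattering of the undamped component]\label{Cor}
For the solution in Theorem~\ref{Thm}, there is a free wave $v^+$ with data in $H^2\times H^1$ such that
$\|v(t)-v^+(t)\|_{H^2}+\|v_t(t)-v_t^+(t)\|_{H^1}\to0$ as $t\to\infty$.
\end{coro}

\subsection{Comments on the parameter assumptions}

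The hypotheses enter the proof only through
\begin{align}\label{Parameters}
1<m<2<p,\qquad 2<r\leqslant\min\{q,4\},\qquad a<1,\qquad qa>1,\qquad b\Big(p-\frac2m\Big)>1.
\end{align}
The first two conditions are immediate. For $n=2$, the last three follow from $m>1$, $m<\frac{qr}{q+r}$ and $m>\frac2{p-2}$, in this order. For $n=3$, they follow from $m>\frac{3r}{2r+3}$, $m<\frac{3qr}{3q+2r}$ and $m>\frac2{p-1}$. We fix once and for all a number $\gamma$ with
\begin{align}\label{Gamma}
1<\gamma<\min\Big\{qa,\ b\Big(p-\frac2m\Big)\Big\}.
\end{align}
Every source term will be $O(\jb{t}^{-\gamma})$. Since $n\leqslant3$ and $2<r\leqslant4$, Sobolev's theorem gives
\begin{align}\label{Sobolev}
H^1\hookrightarrow L^r\cap L^4,\qquad H^3\hookrightarrow W^{2,r},\qquad H^2,\,W^{2,r}\hookrightarrow W^{1,r}\cap L^\infty.
\end{align}

\section{Preliminaries}

This section contains the linear estimates. We start with the time integral behind all Duhamel bounds.

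\begin{lemma}[Time convolution]\label{Lemma-Conv}
If $0\leqslant\alpha\leqslant1$, then $\int_0^t\jb{t-\tau}^{-\alpha}\jb{\tau}^{-\gamma}\dd\tau\lesssim\jb{t}^{-\alpha}$.
\end{lemma}

\begin{proof}
For $\tau\geqslant\frac t2$, exchanging $\alpha$ and $\gamma$ increases the integrand. So the integral is at most twice its part over $[0,\frac t2]$, which is bounded by $\jb{t/2}^{-\alpha}\int_0^\infty\jb{\tau}^{-\gamma}\dd\tau$.
\end{proof}

\subsection{Estimates for the linear damped wave equation}

For $k\in\{1,2\}$ put
\begin{align*}
\|f\|_{E_k}:=\|\hat f\|_{L^{m'}}+\|f\|_{H^k}.
\end{align*}
By the Hausdorff--Young inequality, $\|f\|_{E_k}\lesssim\|f\|_{L^m\cap H^k}$.

\begin{lemma}[Damped Duhamel term]\label{Lemma-Damped}
Let $k\in\{1,2\}$, and let $F\in\ml{C}([0,\infty),H^k)$ satisfy $\|F(t)\|_{E_k}\leqslant M\jb{t}^{-\gamma}$. Then $\phi:=D\star F$ belongs to $\ml{C}([0,\infty),H^{k+1})\cap\ml{C}^1([0,\infty),H^k)$, and
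\begin{align*}
\jb{t}^{a}\|\phi(t)\|_{W^{k,r}\cap L^\infty}+\|\phi(t)\|_{H^{k+1}}+\jb{t}\|\phi_t(t)\|_{H^k}\lesssim M.
\end{align*}
\end{lemma}

\begin{proof}
With $\lambda_\pm:=-\frac12\pm\sqrt{\frac14-|\xi|^2}$, the symbol $d(t,\xi)$ of $D(t)$ satisfies
\begin{align}\label{Symbol}
d=\int_0^t\e^{\lambda_+(t-\tau)+\lambda_-\tau}\dd\tau=\frac{\e^{\lambda_+t}-\e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad d_t=\lambda_+d+\e^{\lambda_-t}.
\end{align}
If $|\xi|\leqslant\frac14$, then $-2|\xi|^2\leqslant\lambda_+\leqslant-|\xi|^2$, $\lambda_-\leqslant-\frac12$ and $\lambda_+-\lambda_-\geqslant\frac12$. If $|\xi|\geqslant\frac14$, then $\operatorname{Re}\lambda_\pm\leqslant-\frac1{16}$ and $|\lambda_+|\leqslant1+|\xi|$. In the second case we use the integral in \eqref{Symbol} for $|\xi|\leqslant1$, and the quotient for $|\xi|\geqslant1$, where $|\lambda_+-\lambda_-|\geqslant|\xi|$. This gives
\begin{align}
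&|d|\lesssim\e^{-t|\xi|^2},\qquad|d_t|\lesssim|\xi|^2\e^{-t|\xi|^2}+\e^{-t/2}\lesssim\jb{t}^{-1}&&\mbox{if}\ \ |\xi|\leqslant\tfrac14,\label{Low}\\
&(1+|\xi|)|d|+|d_t|\lesssim\jb{t}\e^{-t/16}&&\mbox{if}\ \ |\xi|\geqslant\tfrac14.\label{High}
\end{align}
By Plancherel's theorem,
\begin{align}\label{D-L2}
\|D(t)f\|_{H^{k+1}}+\jb{t}\|\partial_tD(t)f\|_{H^k}\lesssim\|f\|_{H^k}.
\end{align}

Next, split $D(t)f$ at the frequency $|\xi|=\frac14$. By \eqref{High} and \eqref{Sobolev}, the high-frequency part has $W^{k,r}\cap L^\infty$ norm $\lesssim\jb{t}\e^{-t/16}\|f\|_{H^k}$. The low-frequency part has bounded Fourier support. By the Hausdorff--Young and H\"older inequalities and \eqref{Low}, its $W^{k,r}\cap L^\infty$ norm is at most a constant times
\begin{align*}
\|d\hat f\|_{L^{r'}(|\xi|\leqslant\frac14)}\lesssim\|\e^{-t|\xi|^2}\|_{L^\kappa(|\xi|\leqslant\frac14)}\|\hat f\|_{L^{m'}}\lesssim\jb{t}^{-a}\|\hat f\|_{L^{m'}},\qquad\frac1\kappa:=\frac1m-\frac1r.
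\end{align*}
Therefore
\begin{align}\label{D-Lr}
\|D(t)f\|_{W^{k,r}\cap L^\infty}\lesssim\jb{t}^{-a}\|f\|_{E_k}.
\end{align}
By dominated convergence, the operators in \eqref{D-L2} are strongly continuous in $t$. Since $D(0)=0$, this yields the regularity of $\phi$ and the formula $\phi_t=(\partial_tD)\star F$. The estimate follows from \eqref{D-L2}, \eqref{D-Lr} and Lemma~\ref{Lemma-Conv} with $\alpha=a,0,1$.
\end{proof}

For the homogeneous solution we quote the theorem of Miyachi and Peral \cite{Miyachi,Peral}: \emph{if $1<s<\infty$ and $\sigma\geqslant(n-1)|\frac12-\frac1s|$, then the operators $(1-\Delta)^{-\sigma/2}\e^{\pm i|\nabla|}$ are bounded on $L^s(\mb{R}^n)$.} It is also an ingredient of the theory in \cite{IIOW}.

We take $s=r$ and $\sigma:=1-\frac2r$, which is allowed because $n\leqslant3$. By dilation, the operators $(1-t^2\Delta)^{-\sigma/2}\e^{\pm it|\nabla|}$ are bounded on $L^r$ uniformly in $t$. By Mikhlin's theorem, $(1-t^2\Delta)^{\sigma/2}(1-\Delta)^{-\sigma/2}$ has norm $\lesssim\jb{t}^{\sigma}$ on $L^r$. Hence
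\begin{align}\label{MP}
\|\e^{\pm it|\nabla|}f\|_{L^r}\lesssim\jb{t}\|f\|_{W^{\sigma,r}}.
\end{align}
The map $t\mapsto\e^{\pm it|\nabla|}f\in L^r$ is continuous for Schwartz $f$, since $H^1\hookrightarrow L^r$. By density, it is continuous for every $f\in W^{\sigma,r}$.

\begin{lemma}[Homogeneous damped wave]\label{Lemma-Hom}
The function $u^{\lin}$ satisfies \eqref{Reg-u} and \eqref{Est-u}.
\end{lemma}

\begin{proof}
Define
\begin{align*}
w(t):=W_0(t)u_0+W_1(t)\big(u_1+\tfrac12u_0\big),\qquad z(t):=\e^{-t/2}w(t).
\end{align*}
Then $z$ has data $(u_0,u_1)$, and $z_{tt}-\Delta z+z_t=-\frac14z$. Duhamel's formula, applied at each frequency, gives
\begin{align}\label{Splitting}
u^{\lin}=z+\tfrac14D\star z.
\end{align}
The symbol of $W_1(t)$ is bounded by $\jb{t}(1+|\xi|)^{-1}$. So $w\in\ml{C}([0,\infty),H^2)\cap\ml{C}^1([0,\infty),H^1)$, and $\|w(t)\|_{E_2}+\|w_t(t)\|_{H^1}\lesssim\jb{t}\varepsilon$. Moreover,
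\begin{align*}
-\Delta w(t)=\cos(t|\nabla|)|\nabla|^2u_0+\sin(t|\nabla|)|\nabla|\big(u_1+\tfrac12u_0\big),
\end{align*}
where $|\nabla|^2u_0$ and $|\nabla|(u_1+\frac12u_0)$ have norm $\lesssim\varepsilon$ in $W^{\sigma,r}$. By \eqref{MP} and $H^2\hookrightarrow L^r$, we obtain $w\in\ml{C}([0,\infty),W^{2,r})$ and $\|w(t)\|_{W^{2,r}}\lesssim\jb{t}\varepsilon$. Thus all these norms of $z$ decay exponentially, and $z$ satisfies \eqref{Reg-u} and \eqref{Est-u}. So does $D\star z$, by Lemma~\ref{Lemma-Damped} with $k=2$.
\end{proof}

\subsection{Estimates for the linear wave equation}

\begin{lemma}[Wave estimates]\label{Lemma-Wave}
Let $(\varphi_0,\varphi_1)\in\ml{B}$, and let $G\in\ml{C}([0,\infty),H^1)$ satisfy $\|G(t)\|_{W^{1,1}\cap H^1}\leqslant M\jb{t}^{-\gamma}$. Then $\varphi:=W_0\varphi_0+W_1\varphi_1+W_1\star G$ belongs to the class \eqref{Reg-v}, and
\begin{align*}
\jb{t}^{b}\|\varphi(t)\|_{L^\infty}+\Lambda(t)^{-1}\|\varphi(t)\|_{H^2}+\|\varphi_t(t)\|_{H^1}\lesssim\|(\varphi_0,\varphi_1)\|_{\ml{B}}+M.
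\end{align*}
\end{lemma}

\begin{proof}
The regularity follows as in Lemma~\ref{Lemma-Damped}, using $H^2\hookrightarrow L^\infty$. Suppose the estimate is known for $G=0$. Applying it to the data $(0,G(\tau))$, we get the general case from $\Lambda(t-\tau)\leqslant\Lambda(t)$ and Lemma~\ref{Lemma-Conv} with $\alpha=b,0$. So let $G=0$. By density, we may assume that the data are in $\ml{C}_0^\infty$.

The bounds for $\varphi_t$ in $H^1$ and for $W_0(t)\varphi_0$ in $H^2$ are clear from the symbols. Since $\int_{|\xi|\leqslant1}\min\{t,|\xi|^{-1}\}^2\dd\xi\lesssim\Lambda(t)^2$, we also have
\begin{align*}
\|W_1(t)\varphi_1\|_{H^2}\lesssim\Lambda(t)\|\hat\varphi_1\|_{L^\infty}+\|\varphi_1\|_{H^1}\lesssim\Lambda(t)\|\varphi_1\|_{L^1\cap H^1}.
\end{align*}
For $t\leqslant1$, the $L^\infty$ bound follows from the $H^2$ bound.

Let $t\geqslant1$. The Poisson and Kirchhoff formulas read $W_1(t)f(x)=t\int f(x+ty)\dd\mu(y)$, for a probability measure $\mu$ on $\{|y|\leqslant1\}$. Differentiation in $t$ gives the pointwise bound
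\begin{align*}
|\varphi(t)|\leqslant W_1(t)\Big(|\varphi_1|+|\varphi_0|+\sum_{j=1}^n|\partial_j\varphi_0|\Big).
\end{align*}
It remains to show that $W_1(t)|f|\lesssim t^{-b}\|f\|_{W^{1,1}}$ for $f\in\ml{C}_0^\infty$. Fix $x$ and put
\begin{align*}
S(\rho):=\rho^{n-1}\int_{\mb{S}^{n-1}}|f(x+\rho\omega)|\dd\omega.
\end{align*}
Then $\int_0^\infty S(\rho)\dd\rho=\|f\|_{L^1}$. Also $S(\rho)\leqslant\|\nabla f\|_{L^1}$, because
\begin{align*}
\rho^{n-1}|f(x+\rho\omega)|\leqslant\int_\rho^\infty|\nabla f(x+\eta\omega)|\,\eta^{n-1}\dd\eta.
\end{align*}
For $n=3$ we have $(W_1(t)|f|)(x)=S(t)/(4\pi t)$, and the claim follows. For $n=2$, splitting the integral at $\rho=t-1$, we find
\begin{align*}
(W_1(t)|f|)(x)=\frac1{2\pi}\int_0^t\frac{S(\rho)\dd\rho}{\sqrt{t^2-\rho^2}}\leqslant t^{-\frac12}\int_0^t\frac{S(\rho)\dd\rho}{\sqrt{t-\rho}}\leqslant t^{-\frac12}\big(\|f\|_{L^1}+2\|\nabla f\|_{L^1}\big).
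\end{align*}
This proves the lemma.
\end{proof}

\section{Global in-time existence for Nakao's problem}

\subsection{Functional setting and solution map}

Let $X$ and $Y$ be the Banach spaces of all $u\in\ml{C}([0,\infty),W^{1,r}\cap L^\infty)$ and all $v\in\ml{C}([0,\infty),H^1\cap L^\infty)$, respectively, with finite norms
\begin{align*}
\|u\|_X&:=\sup_{t\geqslant0}\big(\jb{t}^{a}\|u(t)\|_{L^\infty}+\jb{t}^{a}\|u(t)\|_{W^{1,r}}\big),\\
\|v\|_Y&:=\sup_{t\geqslant0}\big(\jb{t}^{b}\|v(t)\|_{L^\infty}+\Lambda(t)^{-1}\|v(t)\|_{H^1}\big).
\end{align*}
On $Z:=X\times Y$, with the sum of the norms, we consider the map
\begin{align*}
\ml{N}(u,v):=\big(u^{\lin}+D\star|v|^p,\ v^{\lin}+W_1\star|u|^q\big).
\end{align*}

\subsection{Nonlinear estimates}

At a fixed time the two norms have the same form, so one inequality serves for both nonlinearities.

\begin{lemma}[Difference of powers]\label{Lemma-Power}
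Let $\nu>2$ and $1\leqslant\ell\leqslant s\leqslant\nu\ell<\infty$. For $A,B>0$ put $[f]:=A^{-1}\|f\|_{L^\infty}+B^{-1}\|f\|_{W^{1,s}}$. Then, for $f,g\in W^{1,s}\cap L^\infty$,
\begin{align*}
\big\||f|^\nu-|g|^\nu\big\|_{W^{1,\ell}}\lesssim A^{\nu-\frac s\ell}B^{\frac s\ell}\big([f]+[g]\big)^{\nu-1}[f-g],
\end{align*}
with a constant independent of $A$ and $B$.
\end{lemma}

\begin{proof}
We may assume that $f\neq g$ and, by homogeneity, that $[f]+[g]=1$. Write $f-g=\delta h$ with $\delta:=[f-g]$, so that $[h]=1$. Set
\begin{align*}
P:=|f|+|g|+|h|,\qquad Q:=P+|\nabla g|+|\nabla h|.
\end{align*}
Then $P\leqslant\min\{2A,Q\}$ and $\|Q\|_{L^s}\lesssim B$. With $N(y):=|y|^\nu$, we have
\begin{align*}
\nabla\big(N(f)-N(g)\big)=\delta N'(f)\nabla h+\big(N'(f)-N'(g)\big)\nabla g.
\end{align*}
The mean value theorem, applied to $N$ and $N'$, gives almost everywhere
\begin{align*}
|N(f)-N(g)|+\big|\nabla\big(N(f)-N(g)\big)\big|\lesssim\delta P^{\nu-1}Q\lesssim\delta A^{\nu-\frac s\ell}Q^{\frac s\ell},
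\end{align*}
where the last step uses $1\leqslant\frac s\ell\leqslant\nu$. Now take the $L^\ell$ norm.
\end{proof}

We apply Lemma~\ref{Lemma-Power} at time $t$ with the following parameters, which are admissible by \eqref{Parameters}.
\begin{align*}
\begin{array}{c|ccccc|c}
\mbox{source}&\nu&s&\ell&A&B&A^{\nu-s/\ell}B^{s/\ell}\\[0.2em]\hline
\rule{0pt}{1.2em}|v|^p&p&2&m\ \mbox{and}\ 2&\jb{t}^{-b}&\Lambda(t)&\jb{t}^{-b(p-2/\ell)}\Lambda(t)^{2/\ell}\\[0.2em]
|u|^q&q&r&1\ \mbox{and}\ 2&\jb{t}^{-a}&\jb{t}^{-a}&\jb{t}^{-qa}
\end{array}
\end{align*}
By \eqref{Gamma}, the last column is $\lesssim\jb{t}^{-\gamma}$. Let $U=(u,v)$ and $\tilde U=(\tilde u,\tilde v)$ have norm at most $R\leqslant1$ in $Z$. Since $p,q>2$, we have $R^{p-1},R^{q-1}\leqslant R$, and therefore
\begin{align}\label{Sources}
\big\||v(t)|^p-|\tilde v(t)|^p\big\|_{L^m\cap H^1}+\big\||u(t)|^q-|\tilde u(t)|^q\big\|_{W^{1,1}\cap H^1}\lesssim R\,\jb{t}^{-\gamma}\|U-\tilde U\|_Z.
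\end{align}
With $A=B=1$, the same lemma shows that $|v|^p$ and $|u|^q$ are continuous in $t$ with values in these spaces.

\subsection{Proof of Theorem~\ref{Thm}}

\noindent\textit{Contraction.}
Lemmas~\ref{Lemma-Hom} and~\ref{Lemma-Wave}, together with \eqref{Sobolev}, show that $\ml{N}(0)=(u^{\lin},v^{\lin})\in Z$. We insert \eqref{Sources} into Lemma~\ref{Lemma-Damped} with $k=1$ and into Lemma~\ref{Lemma-Wave} with zero data. The Duhamel terms are continuous in $H^2$, so they belong to $X$ and $Y$. For some $C\geqslant1$ we obtain
\begin{align*}
\|\ml{N}(0)\|_Z\leqslant C\varepsilon,\qquad\|\ml{N}(U)-\ml{N}(\tilde U)\|_Z\leqslant CR\,\|U-\tilde U\|_Z,
\end{align*}
whenever $\|U\|_Z,\|\tilde U\|_Z\leqslant R\leqslant1$. Choose $\varepsilon_0:=(2C)^{-2}$ and $R:=2C\varepsilon$. Then $CR\leqslant\frac12$, and $\ml{N}$ is a contraction of the closed ball of radius $R$ in $Z$ into itself. Its fixed point $(u,v)$ solves \eqref{Mild}. By \eqref{Sources} with $\tilde U=0$,
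\begin{align}\label{Source-decay}
\big\||v(t)|^p\big\|_{L^m\cap H^1}+\big\||u(t)|^q\big\|_{W^{1,1}\cap H^1}\lesssim\varepsilon\jb{t}^{-\gamma}.
\end{align}

\medskip
\noindent\textit{Regularity and estimates.}
Lemma~\ref{Lemma-Wave} and \eqref{Source-decay} give \eqref{Reg-v} and \eqref{Est-v} at once. In particular $v(t)\in H^2$. The function $N(y)=|y|^p$ is of class $\ml{C}^2$, so
\begin{align}\label{Chain}
\partial_i\partial_j|v|^p=N'(v)\,\partial_i\partial_jv+N''(v)\,\partial_iv\,\partial_jv.
\end{align}
The Gagliardo--Nirenberg inequality $\|\nabla v\|_{L^4}^2\lesssim\|v\|_{L^\infty}\|\nabla^2v\|_{L^2}$ (see \cite{Nirenberg}) now yields the familiar Moser-type bound
\begin{align*}
\big\||v(t)|^p\big\|_{H^2}\lesssim\|v(t)\|_{L^\infty}^{p-1}\|v(t)\|_{H^2}\lesssim\varepsilon^p\jb{t}^{-b(p-1)}\Lambda(t)\lesssim\varepsilon\jb{t}^{-\gamma}.
\end{align*}
In \eqref{Chain}, the factors $N'(v),N''(v)$ are continuous in $t$ with values in $L^\infty$, and $\nabla v$ is continuous with values in $L^4$. Hence $|v|^p\in\ml{C}([0,\infty),H^2)$. Together with the $L^m$ bound in \eqref{Source-decay}, this allows us to apply Lemma~\ref{Lemma-Damped} with $k=2$. It shows that $D\star|v|^p$ is continuous in $H^3\hookrightarrow W^{2,r}$ and satisfies \eqref{Reg-u} and \eqref{Est-u}. By Lemma~\ref{Lemma-Hom}, the same two properties hold for $u=u^{\lin}+D\star|v|^p$.

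\medskip
\noindent\textit{Uniqueness.}
Let $(\tilde u,\tilde v)$ be a mild solution with the same data and with components in $\ml{C}([0,\infty),L^2\cap L^\infty)$. Fix $T>0$. Both solutions are bounded on $[0,T]\times\mb{R}^n$, and the two nonlinearities are Lipschitz on bounded sets. For $t\leqslant T$, the operators $D(t)$ and $W_1(t)$ have norm at most $T$ on $L^2$. By \eqref{Mild}, the function $\zeta(t):=\|u(t)-\tilde u(t)\|_{L^2}+\|v(t)-\tilde v(t)\|_{L^2}$ satisfies $\zeta(t)\leqslant C_T\int_0^t\zeta(\tau)\dd\tau$ on $[0,T]$. Gronwall's inequality gives $\zeta=0$, and the theorem is proved.\qed

\begin{remark}[Role of the Miyachi--Peral theorem]
The bound \eqref{MP} and the $L^r$-based assumptions on $(u_0,u_1)$ were used only to estimate $\Delta w$ in $L^r$. Without them, $z$ still decays exponentially in $H^2\hookrightarrow W^{1,r}\cap L^\infty$. So the same proof gives Theorem~\ref{Thm} for $(u_0,u_1)\in(L^m\cap H^2)\times(L^m\cap H^1)$, with $W^{1,r}\cap L^\infty$ in place of $W^{2,r}$.
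\end{remark}

\subsection{Proof of Corollary~\ref{Cor}}

We follow the usual argument, as in \cite{Chen}. Put $G:=|u|^q$. Since $W_1$ is odd and $W_0$ is even in time, Lemma~\ref{Lemma-Wave} and \eqref{Source-decay} give
\begin{align*}
\|W_1(t-\tau)G(\tau)\|_{H^2}+\|W_0(t-\tau)G(\tau)\|_{H^1}\lesssim\varepsilon\Lambda(|t-\tau|)\jb{\tau}^{-\gamma}
\end{align*}
for all $t,\tau\geqslant0$. The right-hand side is integrable in $\tau$, locally uniformly in $t$. Hence
\begin{align*}
v^+(t):=v^{\lin}(t)+\int_0^\infty W_1(t-\tau)G(\tau)\dd\tau
\end{align*}
is a free wave with data in $H^2\times H^1$. The difference $v^+(t)-v(t)$ is the part of this integral over $[t,\infty)$. Therefore
\begin{align*}
\|v(t)-v^+(t)\|_{H^2}+\|v_t(t)-v^+_t(t)\|_{H^1}\lesssim\varepsilon\int_t^\infty\Lambda(\tau)\jb{\tau}^{-\gamma}\dd\tau,
\end{align*}
which tends to $0$ as $t\to\infty$.\qed

\begin{thebibliography}{99}

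\bibitem{Chen}
W. Chen.
Small data global in-time existence for Nakao's problem in two and three space dimensions.
Preprint (2026), arXiv:2607.11430.

\bibitem{CR}
W. Chen, M. Reissig.
Blow-up of solutions to Nakao's problem via an iteration argument.
\emph{J. Differential Equations} \textbf{275} (2021), 733--756.

\bibitem{DGM}
D. Del Santo, V. Georgiev, E. Mitidieri.
Global existence of the solutions and formation of singularities for a class of hyperbolic systems.
\emph{Progr. Nonlinear Differential Equations Appl.} \textbf{32}, Birkh\"auser, Boston, 1997, 117--140.

\bibitem{GK1}
V. Georgiev, K. Kita.
Weighted pointwise estimates for the damped wave equation and global solutions to Nakao's problem in three dimensions.
Preprint (2026), arXiv:2611.31881.

\bibitem{GK2}
V. Georgiev, K. Kita.
Critical exponent for Nakao's problem in three space dimensions.
Preprint (2026), arXiv:2611.33800.

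\bibitem{IIOW}
M. Ikeda, T. Inui, M. Okamoto, Y. Wakasugi.
$L^p$-$L^q$ estimates for the damped wave equation and the critical exponent for the nonlinear problem with slowly decaying data.
\emph{Commun. Pure Appl. Anal.} \textbf{18} (2019), no. 4, 1967--2008.

\bibitem{KK}
K. Kita, R. Kusaba.
A remark on the blowing up of solutions to Nakao's problem.
\emph{J. Math. Anal. Appl.} \textbf{513} (2022), no. 1, Paper No. 126199.

\bibitem{Matsumura}
A. Matsumura.
On the asymptotic behavior of solutions of semi-linear wave equations.
\emph{Publ. Res. Inst. Math. Sci.} \textbf{12} (1976), 169--189.

\bibitem{Miyachi}
A. Miyachi.
On some estimates for the wave equation in $L^p$ and $H^p$.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27} (1980), 331--354.

\bibitem{Nirenberg}
L. Nirenberg.
On elliptic partial differential equations.
\emph{Ann. Scuola Norm. Sup. Pisa} (3) \textbf{13} (1959), 115--162.

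\bibitem{Nishihara}
K. Nishihara.
$L^p$-$L^q$ estimates of solutions to the damped wave equation in 3-dimensional space and their application.
\emph{Math. Z.} \textbf{244} (2003), no. 3, 631--649.

\bibitem{Peral}
J. C. Peral.
$L^p$ estimates for the wave equation.
\emph{J. Functional Analysis} \textbf{36} (1980), 114--145.

\bibitem{Phan}
D. A. Phan.
The critical curve of Nakao's problem in two space dimensions.
Preprint, arXiv:2612.48294.

\bibitem{SW}
F. Sun, M. Wang.
Existence and nonexistence of global solutions for a nonlinear hyperbolic system with damping.
\emph{Nonlinear Anal.} \textbf{66} (2007), no. 12, 2889--2910.

\bibitem{vonWahl}
W. von Wahl.
$L^p$-decay rates for homogeneous wave-equations.
\emph{Math. Z.} \textbf{120} (1971), 93--106.

\bibitem{Wakasugi}
Y. Wakasugi.
A note on the blow-up of solutions to Nakao's problem.
\emph{Trends Math. Res. Perspect.}, Birkh\"auser/Springer, Cham, 2017, 545--551.

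\end{thebibliography}
\end{document}
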